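\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\frks}{\mathfrak s}
\newcommand{\frkz}{\mathfrak z}
\newcommand{\frkn}{\mathfrak n}
\newcommand{\huaO}{\mathcal O}
\newcommand{\huaP}{\mathcal P}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Ten}{\mathsf T}
\newcommand{\rSym}{\overline{\Sym}}
\newcommand{\rTen}{\bar{\Ten}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\LL}{\mathsf{LL}}
\newcommand{\dg}{\mathsf{dg}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
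\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\loc}{[\mathrm{we}^{-1}]}

\begin{document}

\title[The minimal model, $\infty$-category and tensor hierarchies]{The minimal model, $\infty$-category and tensor hierarchies of embedding tensors and Lie-Leibniz triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheng, Tang and Zhu extended the Kotov-Strobl tensor hierarchy to functors from homotopy embedding tensors to Leibniz$_\infty$-algebras and then to $L_\infty$-algebras, and conjectured that these are functors of $\infty$-categories. We first extend their construction to $\infty$-morphisms and place both functors in adjunctions. Then we show that the operad of homotopy embedding tensors is the minimal model of the operad of Lie-Leibniz triples. We deduce the conjecture, together with a rectification theorem and a universal property of the tensor hierarchy. Finally, we characterize the homomorphisms of ordinary Lie-Leibniz triples that induce equivalences of tensor hierarchies, and we compute the homotopy type of the hierarchy whenever the image of the embedding tensor acts completely reducibly on a finite-dimensional space. In the semisimple case it is the extension of a Lie algebra by all of its primitive cocycles.
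\end{abstract}

\subjclass[2020]{17A32, 17B55, 18M70, 18N70, 70S15}
\keywords{embedding tensor, Lie-Leibniz triple, minimal model, $\infty$-category, Leibniz$_\infty$-algebra, tensor hierarchy}

\maketitle
\tableofcontents

\section{Introduction}

A Lie-Leibniz triple is a Lie algebra $\g$, a $\g$-module $V$ and a linear map $T:V\to\g$ such that $[Tu,Tv]=T(Tu\cdot v)$. The map $T$ is the embedding tensor of gauged supergravity, and $[u,v]=Tu\cdot v$ is a Leibniz bracket on $V$. Kotov and Strobl \cite{KS} described the associated tensor hierarchy as an $L_\infty$-structure on the free graded Lie algebra generated by $V$. Sheng, Tang and Zhu \cite{STZ} defined homotopy embedding tensors as Maurer-Cartan elements of a controlling algebra. Their final theorem factors the Kotov-Strobl construction as $\KS=K\circ S$, where $S$ takes homotopy embedding tensors and their strict homomorphisms to Leibniz$_\infty$-algebras, and $K$ takes Leibniz$_\infty$-algebras to $L_\infty$-algebras.

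Three questions are left open there. The authors conjecture that both steps are functors of $\infty$-categories. They ask for a notion of weak equivalence, and whether it can give nontrivial equivalences between ordinary embedding tensors. They also present their Maurer-Cartan definition as an alternative to the definition by a minimal model, without comparing the two.

The closest results known to us concern $K(V)$ for an ordinary Leibniz algebra $V$. Its underlying complex was found by Pirashvili \cite{Pir19}. His conjecture on free Leibniz algebras was proved by Mostovoy \cite{Mos} and by Powell \cite{Pow}, and it identifies the homology groups of this complex with the derived functors of the maximal Lie quotient $V\mapsto V_\Lie$. Powell also constructed a natural $L_\infty$-structure on the complex, showed that $V_\Lie$ acts trivially on its higher homology, and related this homology to the comparison map $HL_*(V)\to H_*(V_\Lie)$. In another direction, Caseiro and Nunes da Costa \cite{CN} extended homotopy embedding tensors to actions of one $L_\infty$-algebra on another.

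In this article we answer the three questions over a field of characteristic zero. In Section \ref{sec:adj} we introduce $\infty$-morphisms, which may also change the $L_\infty$-algebra and its representation, and we construct a left adjoint $G$ of $S$. In Section \ref{sec:min} we prove that the definition of \cite{STZ} is exactly the one given by the minimal model of the operad of Lie-Leibniz triples (Theorem \ref{thm:min}). The key point is that the Leibniz algebra of a free Lie-Leibniz triple is again free.

The conjecture is stated informally in \cite{STZ}. We interpret it in Section \ref{sec:inf} by taking $\infty$-categorical localizations at the weak equivalences, and we prove more (Theorem \ref{thm:main}):
\begin{enumerate}
\item homotopy embedding tensors, with either strict homomorphisms or $\infty$-morphisms, present the same $\infty$-category as dg Lie-Leibniz triples;
\item $S$ and $K$ are functors of $\infty$-categories, $S$ has a fully faithful left adjoint, and $K$ is left adjoint to the functor that regards an $L_\infty$-algebra as a Leibniz$_\infty$-algebra;
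\item $K$ is the total left derived functor of $V\mapsto V_\Lie$.
\end{enumerate}
The last statement lifts the description of Pirashvili, Mostovoy and Powell from homology groups of ordinary Leibniz algebras to homotopy types of arbitrary Leibniz$_\infty$-algebras.

Finally, in Section \ref{sec:hier} we return to ordinary triples. A homomorphism induces an equivalence of tensor hierarchies if and only if it induces isomorphisms on $V_\Lie$ and on Leibniz homology (Theorem \ref{thm:rec}). If $V$ is finite-dimensional and $T(V)$ acts on it completely reducibly, we determine $K(V)$ up to weak equivalence and find that it depends only on $V_\Lie$ (Theorem \ref{thm:red}). This covers every embedding tensor on a finite-dimensional representation of a compact Lie group. For the $\mathfrak{so}(8)$ example of \cite{STZ}, the infinite hierarchy is equivalent to an $L_\infty$-algebra of dimension $32$.

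Embedding tensors are also called relative averaging operators. Homotopy versions of associative averaging algebras were defined by Wang and Zhou \cite{WZ} and by Das \cite{Das}, and the minimal model for Rota-Baxter Lie algebras was found by Chen, Wang and Zhou \cite{CWZ}. According to the introduction of \cite{WZ}, Chen, Ge and Xiang computed the Boardman-Vogt resolution of the coloured operad of embedding tensors; we have not seen that work. Our minimal model theorem needs $\g$ and $V$ to be separate spaces, and its analogue for averaging operators $\g\to\g$ is false (Remark \ref{rmk:one}).

\section{Homotopy embedding tensors, $\infty$-morphisms and adjoint functors}\label{sec:adj}

In this section, we first rewrite the definition of a homotopy embedding tensor in terms of coalgebras. Then we introduce $\infty$-morphisms and construct two adjunctions.

\subsection{Homotopy Lie-Leibniz triples}

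The ground field $\Bbbk$ has characteristic zero. As in \cite{STZ}, spaces are $\mathbb Z$-graded and all brackets have degree $1$. Thus ordinary Lie algebras, Leibniz algebras and Lie-Leibniz triples are placed in degree $-1$, and their dg versions are shifted accordingly.

We give $\Sym(\g)$ and $\Ten(V)$ the coshuffle coproduct $w\mapsto w_{(1)}\otimes w_{(2)}$, with summation understood. A bar denotes the span of the nonempty words, and $\pr$ the projection onto words of length one. We identify $\rTen(V)$ with $\Ten(V)\otimes V$ and write $wv$ for $w\otimes v$. If $C$ is a conilpotent cocommutative coalgebra, a degree $0$ map $f:\bar C\to\g$ is the projection of a unique coalgebra map $\hat f:C\to\Sym(\g)$.

For $F:\rTen(V)\to V'$ of degree $0$ and $\theta:\rTen(V)\to V$ of degree $1$, put $\check F(1)=1$, $d(1)=0$ and
\begin{equation}\label{eq:d}
\check F(wv)=\check F(w_{(1)})F(w_{(2)}v),\qquad
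d(wv)=d(w)v+(-1)^{|w_{(1)}|}w_{(1)}\theta(w_{(2)}v).
\end{equation}
These are the morphism and the coderivation of the cofree coZinbiel coalgebra $\rTen(V)$ with projections $F$ and $\theta$. They are also a morphism and a coderivation for the coshuffle coproduct \cite[Sections 6.2, 6.3]{STZ}. The map $\theta$ is a Leibniz$_\infty$-structure if $\theta d=0$, equivalently $d^2=0$. The map $F$ is a Leibniz$_\infty$-morphism if $\theta'\check F=Fd$, equivalently $d'\check F=\check Fd$. We write $\Leib_\infty$ and $\Lie_\infty$ for the categories of Leibniz$_\infty$-algebras and $L_\infty$-algebras with their $\infty$-morphisms. A morphism in either category is a {\bf weak equivalence} if its linear part is a quasi-isomorphism.

A {\bf homotopy pair} $(\g,V)$ is an $L_\infty$-algebra with a representation. It is given by degree $1$ maps $l:\rSym(\g)\to\g$ and $\rho:\Sym(\g)\otimes V\to V$, such that the coderivation $Q$ of $\Sym(\g)$ with projection $l$ and the operator
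$$Q_V(c\otimes v)=Qc\otimes v+(-1)^{|c_{(1)}|}c_{(1)}\otimes\rho(c_{(2)}\otimes v)$$
square to zero. A {\bf graded map} $u:(\g,V)\to(\g',V')$ consists of degree $0$ maps $f_u:\rSym(\g)\to\g'$ and $\varphi_u:\Sym(\g)\otimes V\to V'$. Put
$$\hat\varphi_u(c\otimes v)=\hat f_u(c_{(1)})\otimes\varphi_u(c_{(2)}\otimes v).$$
Graded maps are composed by composing the maps $\hat f_u$ and $\hat\varphi_u$. A graded map is invertible when its linear parts $\g\to\g'$ and $V\to V'$ are. It is a {\bf morphism of pairs} if $\hat f_u$ and $\hat\varphi_u$ are chain maps.

Given a homotopy pair and any degree $0$ map $\Theta:\rTen(V)\to\g$, set
$$\Theta^\sharp=\hat\Theta\otimes\Id:\rTen(V)\to\Sym(\g)\otimes V,\qquad\theta=\rho\Theta^\sharp,\qquad\kappa=Q\hat\Theta-\hat\Theta d,$$
where $d$ is given by \eqref{eq:d}. The map $\kappa$ is a coderivation along $\hat\Theta$, so it vanishes if and only if its projection $l\hat\Theta-\Theta d$ does. Comparing \eqref{eq:d} with the formula for $Q_V$ gives
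\begin{equation}\label{eq:kappa}
Q_V\Theta^\sharp-\Theta^\sharp d=\kappa\otimes\Id.
\end{equation}

We recall the definition in \cite[Section 6.1]{STZ}. Let $D$ be the coderivation of $\rTen(\g\oplus V)$ that corresponds to the hemisemidirect product
$$(x_1+v_1)\cdots(x_k+v_k)\longmapsto l_k(x_1,\dots,x_k)+\rho_k(x_1,\dots,x_{k-1},v_k).$$
Let $\pi:\rTen(\g\oplus V)\to\rTen(V)$ be the projection, and $\bar\Theta$ the coderivation with projection $\Theta\pi$. Restrict $\pr\, e^{-\bar\Theta}De^{\bar\Theta}$ to $\rTen(V)$. Then $\Theta$ is a {\bf homotopy embedding tensor} if the $\g$-component of this map vanishes, and the $V$-component is the induced Leibniz$_\infty$-structure. The following reformulation is in the spirit of \cite{CN}.

\begin{lem}
The two components are $l\hat\Theta-\Theta d$ and $\theta$. Hence $\Theta$ is a homotopy embedding tensor if and only if $\kappa=0$.
\end{lem}

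\begin{proof}
Since $\pi\bar\Theta=0$, the automorphisms $e^{\pm\bar\Theta}$ have projections $\pr\pm\Theta\pi$. By \eqref{eq:d}, we get $\pr\,De^{\bar\Theta}=l\hat\Theta+\theta$ on $\rTen(V)$. There $\pi e^{\bar\Theta}$ is the identity, so $\pi De^{\bar\Theta}$ is a coderivation of $\rTen(V)$. Its projection is $\theta$, so it equals $d$. Therefore $(\pr-\Theta\pi)De^{\bar\Theta}=l\hat\Theta+\theta-\Theta d$ on $\rTen(V)$.
\end{proof}

A {\bf homotopy Lie-Leibniz triple}, or homotopy triple, $A=(\g,V,\Theta)$ is a homotopy pair with a homotopy embedding tensor. By \eqref{eq:kappa}, $\Theta^\sharp$ is then a chain map, so $\theta d=\rho Q_V\Theta^\sharp=0$. We put $S(A)=(V,\theta)$. A {\bf dg triple} is a homotopy triple in which all operations other than $l_1,l_2,\rho_1,\rho_2,\Theta_1$ vanish.

\subsection{$\infty$-morphisms and adjoint functors}

Let two homotopy pairs be equipped with arbitrary degree $0$ maps $\Theta$ and $\Theta'$. For a graded map $u$ between them, put $F_u=\varphi_u\Theta^\sharp:\rTen(V)\to V'$. We call $u$ {\bf compatible} if
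\begin{equation}\label{eq:comp}
\hat f_u\hat\Theta=\hat\Theta'\check F_u,\qquad\text{equivalently}\qquad f_u\hat\Theta=\Theta'\check F_u.
\end{equation}
In that case
\begin{equation}\label{eq:sharp}
\Theta'^\sharp\check F_u=\hat\varphi_u\Theta^\sharp,
\end{equation}
because both sides send $wv$ to $\hat f_u\hat\Theta(w_{(1)})\otimes F_u(w_{(2)}v)$. It follows that $F_{u'u}=F_{u'}\check F_u$ for any further graded map $u'$. In particular, composites of compatible maps are compatible. If $u$ is a compatible morphism of pairs, then $\theta'\check F_u=\rho'\hat\varphi_u\Theta^\sharp=\varphi_uQ_V\Theta^\sharp$, and \eqref{eq:kappa} gives
\begin{equation}\label{eq:defect}
\theta'\check F_u-F_ud=\varphi_u(\kappa\otimes\Id).
\end{equation}

\begin{defi}
An {\bf $\infty$-morphism} of homotopy triples is a compatible morphism of pairs. It is {\bf strict} if it has only linear parts. It is a {\bf weak equivalence} if both linear parts are quasi-isomorphisms, and a {\bf fibration} if both are surjective.
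\end{defi}

We obtain categories $\dg\LL\subset\LL_\infty^{\rm str}\subset\LL_\infty$: dg triples with strict morphisms, homotopy triples with strict morphisms, and homotopy triples with $\infty$-morphisms. For a fixed pair $(\g,V)$, the strict morphisms are the strict homomorphisms of \cite{STZ}. By \eqref{eq:defect}, the rule $S(u)=F_u$ extends their functor to $S:\LL_\infty\to\Leib_\infty$.

Let $(W,\theta)$ be a Leibniz$_\infty$-algebra. The primitive elements of $\Ten(W)$ form the free graded Lie algebra $\Lie(W)$. Let $e:\Ten(W)\to\Sym(\Lie(W))$ be the inverse of the symmetrization map, which is a coalgebra isomorphism. The $L_\infty$-algebra $K(W)$ of \cite[Section 6.3]{STZ} is $\Lie(W)$ with codifferential $ede^{-1}$, and $K(F)$ is given by $e\check Fe^{-1}$. We define
$$G(W)=(K(W),W,\Theta_W),\qquad\rho=\theta(e^{-1}\otimes\Id),\qquad\hat\Theta_W=e.$$
Here $\kappa=0$ and $\Theta_W^\sharp$ is bijective. Identity \eqref{eq:kappa} does not use $Q_V^2=0$, and it shows that $Q_V$ is conjugate to $d$. So $G(W)$ is a homotopy triple, and $SG(W)=W$.

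For an $L_\infty$-algebra $\h$, let $p:\Ten(\h)\to\Sym(\h)$ be the quotient map and put $I(\h)=(\h,lp)$. The maps $pd$ and $Qp$ are coderivations along $p$ with the same projection. So they agree, and $I(\h)$ is a Leibniz$_\infty$-algebra. On morphisms put $I(f)=fp$.

\begin{thm}\label{thm:adj}
There are adjunctions, with left adjoints on the left,
$$G:\Leib_\infty\rightleftarrows\LL_\infty:S,\qquad K:\Leib_\infty\rightleftarrows\Lie_\infty:I.$$
The unit of the first is the identity. All four functors preserve weak equivalences.
\end{thm}

\begin{proof}
Let $A=(\g,V,\Theta)$ and let $F:W\to S(A)$ be a morphism. There is exactly one compatible graded map $u:G(W)\to A$ with $F_u=F$, namely
$$\varphi_u=F(\Theta_W^\sharp)^{-1},\qquad\hat f_u=\hat\Theta\check Fe^{-1}.$$
By \eqref{eq:sharp}, $\hat\varphi_u=\Theta^\sharp\check F(\Theta_W^\sharp)^{-1}$. So $\hat f_u$ and $\hat\varphi_u$ are composites of chain maps. Thus $S$ gives a bijection $\Hom(G(W),A)\to\Hom(W,S(A))$, natural in $A$. This is the first adjunction, and $G(F)=(K(F),F(\Theta_W^\sharp)^{-1})$.

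For $F:\rTen(W)\to\h$ of degree $0$, the coalgebra maps $p\check F$ and $\hat F$ have the same projection, so they are equal. Hence $F$ is a morphism $W\to I(\h)$ if and only if $l\hat F=Fd$, that is, if and only if $\hat Fe^{-1}$ is a morphism $K(W)\to\h$. The identity $(fp)\check F=f\hat F$ shows that $I$ is a functor and that this bijection is natural in $\h$. It is natural in $W$ by the definition of $K$.

The functors $S$ and $I$ do not change linear parts. The linear part of $K(F)$ is the restriction of $\check F$ to $(\Lie(W),d)$. Filter by word length. This filtration is exhaustive and bounded below, and the associated graded map is $\Lie(F_1)$, with differentials induced by $\theta_1$ and $\theta_1'$. In characteristic zero this is a quasi-isomorphism whenever $F_1$ is. So $K$, and hence $G$, preserves weak equivalences.
\end{proof}

\section{The minimal model of Lie-Leibniz triples}\label{sec:min}

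In this section, we first describe free Lie-Leibniz triples. Then we use them to compute the cohomology of the operad of homotopy triples.

\subsection{Free Lie-Leibniz triples}

In this subsection all algebras are ordinary ones.

\begin{pro}\label{pro:free}
Let $(\g^0,V^0,T)$ be the free Lie-Leibniz triple on vector spaces $X\subset\g^0$ and $Y\subset V^0$. Then $V^0$ is a free Leibniz algebra.
\end{pro}

\begin{proof}
We construct the triple. Give $X$ and $Y$ weight $1$. Define a positively weighted space $Z$, by recursion on the weight, together with an isomorphism
$$j:Z\longrightarrow Y\oplus\big(X\otimes\Ten(X\oplus Z)\otimes Y\big).$$
Let $\g^0$ be the free Lie algebra on $X\oplus Z$, and $V^0=\Ten(X\oplus Z)\otimes Y$ the free $\g^0$-module on $Y$. Then $j(Z)\subset V^0$ is spanned by the words that do not begin with a letter from $Z$. So
\begin{equation}\label{eq:free}
\rTen(Z)\longrightarrow V^0,\qquad z_1\cdots z_k\longmapsto z_1\cdots z_{k-1}\cdot j(z_k)
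\end{equation}
is bijective. Define $T$ by $T(jz)=z$ and $T(z\cdot v)=[z,Tv]$ for $z\in Z$. It takes values in the Lie subalgebra generated by $Z$ and is equivariant for this subalgebra. Hence it is an embedding tensor.

Let $(\g',V',T')$ be a triple, with linear maps $X\to\g'$ and $Y\to V'$. A homomorphism of pairs $(f,\varphi)$ extending them amounts to a choice of $f|_Z$. A homomorphism of triples must satisfy $f(z)=T'\varphi(jz)$. Since $jz$ involves only letters of $Z$ of smaller weight than $z$, this recursion has a unique solution. For this solution, $fT=T'\varphi$ holds on $j(Z)$. If it holds on $v$, then
$$T'\varphi(z\cdot v)=T'\big(T'\varphi(jz)\cdot\varphi v\big)=[f(z),T'\varphi v]=fT(z\cdot v).$$
So it holds on $V^0$, and the triple is free.

Finally, $[jz,v]=z\cdot v$, so \eqref{eq:free} sends $z_1\cdots z_k$ to $[jz_1,[\cdots,[jz_{k-1},jz_k]\cdots]]$. The free Leibniz algebra on $Z$ is identified with $\rTen(Z)$ by the same iterated brackets \cite{LP}. Hence $V^0$ is free on $j(Z)$.
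\end{proof}

\subsection{The minimal model}

Let $\huaO$ be the two-coloured operad whose dg algebras are dg triples. Let $\huaO_\infty$ be the free two-coloured graded operad on $l_k,\rho_k$ $(k\ge2)$ and $\Theta_k$ $(k\ge1)$, with the degrees and symmetries of Section \ref{sec:adj}. Consider the equations
\begin{equation}\label{eq:all}
lQ=0,\qquad\rho Q_V=0,\qquad l\hat\Theta=\Theta d.
\end{equation}
Apart from $l_1^2=0$ and $\rho_1^2=0$, each of their components expresses the commutator of $(l_1,\rho_1)$ with one generator as a sum of composites of at least two generators. These expressions define a derivation $\partial$ of $\huaO_\infty$ with decomposable values.

\begin{lem}
We have $\partial^2=0$. The category of dg algebras over $(\huaO_\infty,\partial)$ is $\LL_\infty^{\rm str}$.
\end{lem}

\begin{proof}
Let $(\g,V)$ be a free algebra over the graded operad $\huaO_\infty$, and let $(l_1,\rho_1)$ be the operator induced by $\partial$. Then \eqref{eq:all} holds, except that $N=(l_1^2,\rho_1^2)$ might be nonzero. So $Q^2$ and $Q_V^2$ act by applying $N$ to one letter at a time. The same holds for $d^2$, since $\theta d=\rho Q_V\Theta^\sharp=N\pr$ by \eqref{eq:kappa}. Now $Q^2$ commutes with $Q$, $Q_V^2$ commutes with $Q_V$, and $Q^2\hat\Theta=\hat\Theta d^2$. Taking projections gives
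$$Nl=lQ^2,\qquad N\rho=\rho Q_V^2,\qquad N\Theta=\Theta d^2.$$
Thus $N$ is a derivation for all operations. It vanishes on the free generators, so $N=0$. As $N$ is induced by $\partial^2$ and the free algebra is arbitrary, $\partial^2=0$. The second assertion holds by the definition of $\partial$.
\end{proof}

\begin{thm}\label{thm:min}
The map $\huaO_\infty\to\huaO$ that kills all generators except $l_2,\rho_2,\Theta_1$ is a quasi-isomorphism. Thus $\huaO_\infty$ is the minimal model of the operad of Lie-Leibniz triples.
\end{thm}

\begin{proof}
Let $A=(\g,V,\Theta)$ be the free $\huaO_\infty$-algebra on spaces $X\subset\g$ and $Y\subset V$ of degree $-1$ and weight $1$. It lies in degrees $\le-1$. Its part of degree $-1$ is spanned by composites of $l_2,\rho_2,\Theta_1$. Its part of degree $-2$ is spanned by composites that contain in addition exactly one of $l_3,\rho_3,\Theta_2$. The differentials of these three generators are the defining relations of a Lie-Leibniz triple. So $H^{-1}(A)$ is the free triple $(\g^0,V^0,T)$.

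Call a complex {\em pure} if its cohomology lies in degree $-1$. The components of $\huaO_\infty$ are, up to shifts, the multilinear parts of such algebras $A$. It therefore suffices to prove that $\g$ and $V$ are pure.

Let $\huaP_\infty\subset\huaO_\infty$ be the dg suboperad generated by the $l_k$ and $\rho_k$, and let $\huaP$ be the operad of Lie algebras with a module. Each nonzero component of $\huaP_\infty$ is a component of the $L_\infty$ operad, in which either no edges, or exactly the edges from one leaf to the root, have the colour of $V$. Since the Lie operad is Koszul \cite{LV}, the map $\huaP_\infty\to\huaP$ is a quasi-isomorphism.

Cut each tree of $A$ just below those $\Theta$-vertices that have no other $\Theta$-vertex between them and the root. This shows that, if we forget the differential, $(\g,V)$ is the free $\huaP_\infty$-algebra on
$$E=X\oplus\rTen(V)\quad\text{and}\quad Y,$$
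where $\rTen(V)$ is embedded in $\g$ by $\Theta$. For $w\in\rTen(V)$ we have
$$l_1\Theta(w)=\Theta(dw)-\sum_{k\ge2}l_k\hat\Theta(w),$$
and each term of the sum has at least two leaves in $E$. So the decreasing filtration by the number of leaves in $E$ is preserved by the differential. It is finite in each weight. The associated graded complex is the free dg $\huaP_\infty$-algebra on the complexes $(E,0\oplus d)$ and $Y$. By the K\"unneth formula, its cohomology is the free $\huaP$-algebra on $H(E)$ and $Y$.

Suppose that $E$ is pure in weights $\le n$. The operations $l_2$ and $\rho_2$ preserve degree $-1$, and each monomial of the colour of $V$ has exactly one leaf in $Y$. It follows that $\g$ is pure in weights $\le n$ and that $V$ is pure in weights $\le n+1$.

Conversely, suppose that $V$ is pure in weights $\le n$. The projection $A\to(\g^0,V^0,T)$ is a strict morphism, so it induces a chain map $(\rTen(V),d)\to(\rTen(V^0),d)$. Filtering by word length, we see that this is a quasi-isomorphism in weights $\le n$. The target is the Leibniz chain complex of $V^0$. By Proposition \ref{pro:free}, $V^0$ is free, and a free Leibniz algebra has $HL_k=0$ for $k\ge2$ \cite{LP}. So $E$ is pure in weights $\le n$.

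All these complexes vanish in weight $0$. By induction, $\g$ and $V$ are pure in every weight.
\end{proof}

\begin{rmk}\label{rmk:one}
Identifying $V$ with $\g$ and $\rho_k$ with $l_k$ gives the dg operad of homotopy embedding tensors for the adjoint representation. It is not a resolution of the operad of averaging Lie algebras. Indeed, let $R=\Bbbk[t_0,t_1,t_2]$ act on binary operations by inserting $\Theta_1$ at the output and at the two inputs. The arity two part of this dg operad is a two-term complex of $R$-modules $R^2\to R$, with generators $\Theta_2(x,y),\Theta_2(y,x)$ and $l_2(x,y)$. Comparing ranks shows that its differential has a nonzero kernel.
\end{rmk}

\section{The $\infty$-category of homotopy embedding tensors}\label{sec:inf}

In this section, we first show that homotopy triples form a category of fibrant objects. Then we compare the three categories of triples and prove the conjecture of \cite{STZ}.

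\subsection{Fibrations and pullbacks}

We follow the method used for algebras over Koszul operads and for $L_\infty$-algebras in \cite{Val,Rog}. The additional point is to carry $\Theta$ along, and the next lemma takes care of its equation.

\begin{lem}\label{lem:reflect}
Let $(\g,V)$ be a homotopy pair and $\Theta:\rTen(V)\to\g$ a degree $0$ map. Suppose that there are compatible morphisms of pairs $u_i$ from $(\g,V,\Theta)$ to homotopy triples $(\g_i,V_i,\Theta^i)$ whose linear parts are jointly injective on $\g$. Then $\Theta$ is a homotopy embedding tensor.
\end{lem}

\begin{proof}
We have $\kappa(1)=0$. Suppose that $\kappa$ vanishes on words of length $<n$, and let $w$ have length $n$. Then $\kappa(w)$ is primitive, so it lies in $\g$. By \eqref{eq:defect}, the coderivation $d^i\check F_{u_i}-\check F_{u_i}d$ along $\check F_{u_i}$ has zero projection on words of length $\le n$. Hence it vanishes on these words. By \eqref{eq:comp},
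$$\hat f_{u_i}\kappa(w)=\hat\Theta^i\big(d^i\check F_{u_i}-\check F_{u_i}d\big)(w)=0$$
for all $i$. Thus $\kappa(w)=0$.
\end{proof}

\begin{lem}\label{lem:strict}
Every fibration in $\LL_\infty$ is an isomorphism followed by a strict fibration.
\end{lem}

\begin{proof}
Let $u:(\g,V,\Theta)\to(\g',V',\Theta')$ be a fibration, and let $\frkn$ and $N$ be the kernels of its linear parts. Choose linear retractions $\pr_\frkn$ and $\pr_N$ onto them. The graded map
$$a=\big((f_u,\pr_\frkn),(\varphi_u,\pr_N)\big):(\g,V)\longrightarrow(\g'\oplus\frkn,V'\oplus N)$$
is invertible. Transport $Q$ and $Q_V$ along it. The map $\check F_a$ is invertible because its linear part is, so we can define $\Theta''$ on the target by $\hat\Theta''=\hat f_a\hat\Theta\check F_a^{-1}$. Then $a$ is compatible. Hence $F_{a^{-1}}\check F_a=\pr$, so $\check F_{a^{-1}}=\check F_a^{-1}$ and $a^{-1}$ is compatible too. Lemma \ref{lem:reflect}, applied to $a^{-1}$, shows that $\Theta''$ is a homotopy embedding tensor. Finally, $ua^{-1}$ is the linear projection onto $(\g',V')$.
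\end{proof}

\begin{pro}\label{pro:cfo}
The categories $\LL_\infty^{\rm str}$ and $\LL_\infty$ are categories of fibrant objects in the sense of Brown \cite{Bro}. The inclusion preserves the terminal object and pullbacks of fibrations.
\end{pro}

\begin{proof}
The zero triple is terminal, and every morphism to it is a fibration. Both classes of morphisms contain the isomorphisms and are closed under composition, and weak equivalences satisfy two-out-of-three. The strict morphisms $A\to A\otimes\Bbbk[t,dt]\to A\oplus A$ give path objects. It remains to show that pullbacks of fibrations exist and are fibrations, acyclic if the given fibration is.

By Lemma \ref{lem:strict}, it suffices to pull back a strict fibration $p:E\to B$ along a morphism $u:A\to B$. Write $\g_E=\g_B\oplus\frkn$ and $V_E=V_B\oplus N$ as graded spaces, where $(\frkn,N)=\ker p$. Let $P=(\g_A\oplus\frkn,V_A\oplus N)$. Let $\pi:P\to A$ be the linear projection, and let $q:P\to E$ be the graded map whose $B$-component is $u\pi$ and whose $(\frkn,N)$-component is the linear projection. With respect to graded maps, $P$ is the pullback.

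Define
$$l_P=(l_A\hat f_\pi,\ \pr_\frkn l_E\hat f_q),\qquad\rho_P=(\rho_A\hat\varphi_\pi,\ \pr_N\rho_E\hat\varphi_q).$$
Then $\pi$ commutes with the operators $Q$ and $Q_V$. So does $q$: the $(\frkn,N)$-component of the required equation is the definition, and its $B$-component follows from $pq=u\pi$. The squares of the two operators of $P$ are therefore killed by $\pi$ and $q$. So their projections vanish, and $P$ is a homotopy pair. Taking components in the same way shows that a graded map $r$ into $P$ is a morphism of pairs whenever $\pi r$ and $qr$ are.

Let $\check\pi:\Ten(V_P)\to\Ten(V_A)$ be induced by the linear projection. Define
$$F=(F_u\check\pi,\ \pr_N):\rTen(V_P)\to V_E,\qquad\Theta_P=(\Theta_A\check\pi,\ \pr_\frkn\Theta_E\check F).$$
Then $\pi$ is compatible, and hence $F_q=F$. The equation $f_q\hat\Theta_P=\Theta_E\check F$ holds in its $\frkn$-component by definition. Its $B$-component is
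$$f_u\hat\Theta_A\check\pi=\Theta_B\check F_u\check\pi=\Theta_B\check F_p\check F=p\,\Theta_E\check F.$$
So $q$ is compatible. By Lemma \ref{lem:reflect}, applied to $\pi$ and $q$, $P$ is a homotopy triple.

Now let $r:C\to P$ be a morphism of pairs from a homotopy triple, with $\pi r$ and $qr$ compatible. Then $F_r=(F_{\pi r},\pr_NF_{qr})$. This gives $\check\pi\check F_r=\check F_{\pi r}$ and, since $F_u\check F_{\pi r}=F_{pqr}=pF_{qr}$, also $\check F\check F_r=\check F_{qr}$. Therefore
$$\Theta_P\check F_r=(\Theta_A\check F_{\pi r},\ \pr_\frkn\Theta_E\check F_{qr})=(f_{\pi r},\ \pr_\frkn f_{qr})\hat\Theta_C=f_r\hat\Theta_C.$$
So $r$ is compatible, and $P$ is the pullback in $\LL_\infty$. The linear parts of $\pi$ are surjective and have the same kernel complexes as those of $p$. If $u$ is strict, then so is $q$, and $P$ is the usual fibre product.
\end{proof}

\subsection{The Kotov-Strobl functor as a functor of $\infty$-categories}

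We write $\mathcal C\loc$ for the $\infty$-category obtained from a category $\mathcal C$ by inverting its weak equivalences. We use the following known results.

\begin{enumerate}[(a)]
\item An adjunction in which both functors preserve weak equivalences induces an adjunction of localizations, with the induced unit and counit \cite[Section 7.1]{Cis}. The derived functors of a Quillen adjunction form an adjunction of localizations, which is an equivalence for a Quillen equivalence \cite[Section 7.5]{Cis}.
\item Let $J$ be a functor between categories of fibrant objects that preserves the terminal object, fibrations, weak equivalences and pullbacks of fibrations. Suppose that $J$ reflects weak equivalences, and that each morphism $y\to J(x)$ is a weak equivalence $y\to J(x')$ followed by the image of a morphism $x'\to x$. Then $J$ induces an equivalence of localizations \cite[Section 7.6]{Cis}.
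\item In characteristic zero, the dg algebras over a coloured dg operad form a model category, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. A quasi-isomorphism of operads that is the identity on colours induces a Quillen equivalence \cite[Section 2]{Hin}.
\item The inclusions $\dg\Leib\subset\Leib_\infty$ and $\dg\Lie\subset\Lie_\infty$ of the categories of dg algebras with strict morphisms have left adjoints, given by the cobar construction of the bar construction. Their units and counits are weak equivalences \cite[Section 11.4]{LV}. Hence these inclusions induce equivalences of localizations.
\end{enumerate}

\begin{thm}\label{thm:main}
\begin{itemize}
\item[\rm(i)] The inclusions induce equivalences of $\infty$-categories
$$\dg\LL\loc\simeq\LL_\infty^{\rm str}\loc\simeq\LL_\infty\loc.$$
\item[\rm(ii)] The functors $S$ and $K$ induce functors of $\infty$-categories
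$$\LL_\infty\loc\xrightarrow{\ S\ }\Leib_\infty\loc\xrightarrow{\ K\ }\Lie_\infty\loc.$$
Here $G$ is a fully faithful left adjoint of $S$, and $K$ is left adjoint to $I$. In particular, there is a natural equivalence of mapping spaces
$$\Map(\KS(A),\h)\simeq\Map(S(A),I(\h)).$$
\item[\rm(iii)] Under the equivalences in {\rm(i)} and {\rm(d)}, $K$ and $G$ are the total left derived functors of $W\mapsto W_\Lie$ and of $W\mapsto(W_\Lie,W,W\to W_\Lie)$ on dg Leibniz algebras.
\end{itemize}
\end{thm}

\begin{proof}
(i) The first equivalence follows from Theorem \ref{thm:min}, (c) and (a). For the second, Proposition \ref{pro:cfo} and Brown's factorization lemma show that each $\infty$-morphism is a weak equivalence followed by a fibration. By Lemma \ref{lem:strict}, the fibration can be taken strict. Now apply (b).

(ii) Apply (a) to Theorem \ref{thm:adj}. The functor $G$ is fully faithful because the unit is an equivalence.

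(iii) The functors $I$ and $S$ restrict to $\dg\Lie\to\dg\Leib$ and $\dg\LL\to\dg\Leib$. These restrictions preserve surjections and quasi-isomorphisms. The left adjoint of the first is $W\mapsto W_\Lie$. The left adjoint of the second is the universal embedding tensor $W\to W_\Lie$ of \cite{KS}. Indeed, given a dg triple $(\g,V,T)$ and a homomorphism $\varphi:W\to V$, the map $T\varphi$ factors through a unique homomorphism $f:W_\Lie\to\g$, and $(f,\varphi)$ is a morphism of triples. By (a), the two left derived functors are left adjoint to $I$ and $S$ on the localizations. The claim follows from (ii) and the uniqueness of adjoints.
\end{proof}

\section{Equivalences of tensor hierarchies and applications}\label{sec:hier}

In this section, $V$ is an ordinary Leibniz algebra, for instance that of a Lie-Leibniz triple $A$, in which case $\KS(A)=K(V)$. Thus $\theta(xy)=[x,y]$, all other components of $\theta$ vanish, and $HL_n(V)=H^{-n}(\Ten(V),d)$. We first give a criterion for recognizing $K(V)$, and then we compute it in the completely reducible case.

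\subsection{A recognition theorem}

We say that an $L_\infty$-algebra $\h$ is {\bf of central type} if it lies in degrees $\le-1$ and the bracket $H^{-1}(\h)\otimes H^n(\h)\to H^n(\h)$ vanishes for $n\le-2$. The next lemma is essentially due to Pirashvili and Powell \cite{Pir19,Pow}; we check it for the brackets used here.

\begin{lem}\label{lem:central}
The $L_\infty$-algebra $K(V)$ is of central type, and $H^{-1}(K(V))=V_\Lie$ as Lie algebras.
\end{lem}

\begin{proof}
For $x,y\in V$ we have $l_1(xy+yx)=[x,y]+[y,x]$ and $l_2(x,y)=\frac12([x,y]-[y,x])$. This gives the second assertion. Let $a\in\Lie(V)$ be a cocycle of length $\ge2$. Since $a$ is primitive, \eqref{eq:d} gives $d(ax)=0$. Hence
$$d\big(xa+(-1)^{|a|}ax\big)=d\big(xa-(-1)^{|a|}ax\big).$$
The right side is the differential of a commutator, so it is a coboundary of $\Lie(V)$. Applying $\pr\,e$ to the left side gives $2l_2(x,a)$. Thus $l_2(x,a)$ is a coboundary.
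\end{proof}

We also need a Lie analogue of Dror's generalized Whitehead theorem \cite{Dro}.

\begin{lem}\label{lem:white}
A morphism $f:\h\to\h'$ of $L_\infty$-algebras of central type is a weak equivalence if and only if $H^{-1}(f)$ is bijective and $\hat f:\Sym(\h)\to\Sym(\h')$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Necessity follows by filtering by word length. For sufficiency, use (d) to replace $f$ by a homomorphism $L\to L'$ of dg Lie algebras. In this proof we use the usual homological grading $L_i=L^{-i-1}$. Both $L$ and $L'$ are free as graded Lie algebras, on generators of degree $\ge0$, so they are cofibrant. The induced map $L/[L,L]\to L'/[L',L']$ is $\hat f:\rSym(\h)\to\rSym(\h')$, which is a quasi-isomorphism.

Suppose that the cone of $L\to L'$ has nonzero homology, and let $n$ be the lowest degree in which it does. Then $n\ge1$. By killing the homology of the cone degree by degree, we factor the map as $L\subset M\to L'$, where $M\to L'$ is a quasi-isomorphism and $M$ is obtained from $L$ by freely adjoining a space $U$ of generators of degrees $\ge n$. Abelianization is a left Quillen functor, so it preserves the quasi-isomorphism $M\to L'$ of cofibrant objects. It follows that the complex $U=M/(L+[M,M])$ is acyclic.

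Put $N=H_n(M/L)\neq0$. This is an $L_0$-module. Since $M_i=L_i$ for $i<n$, we have $L_n+[M,M]_n=L_n+[L_0,M_n]$. Therefore
$$N/[L_0,N]=H_n(U)=0.$$
On the other hand, there is an exact sequence of $L_0$-modules
$$H_n(M)\longrightarrow N\longrightarrow\ker\big(H_{n-1}(L)\to H_{n-1}(M)\big).$$
The first module is trivial because $\h'$ is of central type. The last one is zero if $n=1$, and trivial if $n\ge2$. So $[L_0,[L_0,N]]=0$. Together with $N=[L_0,N]$, this gives $N=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:rec}
\begin{itemize}
\item[\rm(i)] Let $\h$ be of central type and let $F:V\to I(\h)$ be a Leibniz$_\infty$-morphism. Its adjoint $K(V)\to\h$ is a weak equivalence if and only if $F$ induces isomorphisms $V_\Lie\to H^{-1}(\h)$ and $H(\Ten(V),d)\to H(\Sym(\h),Q)$.
\item[\rm(ii)] Let $u:(\g,V,T)\to(\g',V',T')$ be a homomorphism of Lie-Leibniz triples. Then $\KS(u)$ is a weak equivalence if and only if $u$ induces isomorphisms $V_\Lie\to V'_\Lie$ and $HL_*(V)\to HL_*(V')$.
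\end{itemize}
\end{thm}

\begin{proof}
The map $e$ identifies $(\Ten(V),d)$ with $(\Sym(K(V)),Q)$, naturally in $V$. Apply Lemmas \ref{lem:central} and \ref{lem:white}.
\end{proof}

\subsection{Completely reducible embedding tensors}

The Lie algebra $V_\Lie$ acts on $V$ by left multiplication. We call $V$ {\bf completely reducible} if it is finite-dimensional and this module is completely reducible. For a Lie-Leibniz triple, this means that the subalgebra $T(V)\subset\g$ acts completely reducibly on $V$. In finite dimension it holds if $T(V)$ is semisimple, and for every $T$ if $\Bbbk=\mathbb R$ and $\g$ preserves an inner product on $V$.

Let $V$ be completely reducible. The adjoint module of $V_\Lie$ is a quotient of $V$, so $V_\Lie=\frks\oplus\frkz$ with $\frks$ semisimple and $\frkz$ the centre. Write $\pi_\frks$ and $\pi_\frkz$ for the projections of $V$ onto these factors. We also have
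$$V=[V,V]\oplus Z,\qquad Z=\{z\in V\mid[V,z]=0\},\qquad[V,[V,V]]=[V,V].$$
The subspace $Z$ is an abelian subalgebra with central image in $V_\Lie$. So $\pi_\frks(Z)=0$, and $\pi_\frkz$ identifies $Z\cong V/[V,V]$ with $\frkz$.

The following lemma extends the vanishing of Leibniz homology in the semisimple case, for which see \cite{Nto,Pir94,FW}.

\begin{lem}\label{lem:HL}
The homomorphisms $Z\to V$ and $\pi_\frkz:V\to\frkz$ induce isomorphisms on Leibniz homology.
\end{lem}

\begin{proof}
Let $\sum'$ denote the sum over those terms of the coproduct in which $w_{(2)}$ has length one, and let a dot denote the action of $V$ on $V$ and on $V\otimes V$. For $v\in V$ and $t\in V\otimes V$, formula \eqref{eq:d} gives
\begin{align*}
d(wv)&=d(w)v-(-1)^{|w|}\textstyle\sum'w_{(1)}(w_{(2)}\cdot v),\\
d(wt)&=d(w)t-(-1)^{|w|}\textstyle\sum'w_{(1)}(w_{(2)}\cdot t)+(-1)^{|w|}w\theta(t).
\end{align*}
So $\rTen(V)$ is the direct sum of the subcomplexes $\Ten(V)\otimes[V,V]$ and $\Ten(V)\otimes Z$, and the differential on the second is $d\otimes\Id$.

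The bracket $V\otimes[V,V]\to[V,V]$ is surjective and $V_\Lie$-equivariant. In characteristic zero, a tensor product of finite-dimensional completely reducible modules is completely reducible. So the bracket has an equivariant section $j$. Put $h(wv)=(-1)^{|w|}wj(v)$ for $v\in[V,V]$. The two formulas give $dh+hd=\Id$ on $\Ten(V)\otimes[V,V]$. Hence $HL_{n+1}(V)=HL_n(V)\otimes Z$. By induction, $Z\to V$ induces an isomorphism on Leibniz homology. So does $\pi_\frkz$, since $\pi_\frkz|_Z$ is an isomorphism.
\end{proof}

The cohomology $H^*(\frks)$ is an exterior algebra on primitive cocycles $\omega_1,\dots,\omega_r$ of degrees $2m_i+1$, where $m_1,\dots,m_r\ge1$ are the exponents of $\frks$ \cite{Kos}. Define an $L_\infty$-algebra
$$\widetilde\frks=\frks\oplus\Bbbk c_1\oplus\cdots\oplus\Bbbk c_r,\qquad|c_i|=-2m_i,$$
by $l=l_\frks+\sum_ic_i\omega_i$ on $\rSym(\frks)$, all brackets with an argument $c_i$ being zero. The generalized Jacobi identities are the Jacobi identity of $\frks$ and the cocycle conditions. The string Lie $2$-algebra and the fivebrane Lie $6$-algebra \cite{SSS} are the extensions of this kind by cocycles of degrees $3$ and $7$.

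\begin{thm}\label{thm:red}
Let $V$ be a completely reducible Leibniz algebra with $V_\Lie=\frks\oplus\frkz$. Then there is a weak equivalence
$$K(V)\longrightarrow\widetilde\frks\oplus K(\frkz),$$
where $K(\frkz)$ is the graded space $\Lie(\frkz)$ with all $L_\infty$-brackets zero. Consequently, two completely reducible Leibniz algebras have weakly equivalent tensor hierarchies if and only if their maximal Lie quotients are isomorphic.
\end{thm}

\begin{proof}
The homomorphism $\pi_\frks$ gives a chain map $\hat\pi_\frks:\Ten(V)\to\Sym(\frks)$. So $\omega_i\hat\pi_\frks$ is a cocycle on $\Ten(V)$, and it vanishes on $\Ten(Z)$. By Lemma \ref{lem:HL}, it equals $\beta_id$ for some $\beta_i:V^{\otimes2m_i}\to\Bbbk$. Put
$$F=\pi_\frks\pr+\sum_ic_i\beta_i:\rTen(V)\longrightarrow\widetilde\frks.$$
This map has degree $0$, and $l\hat F=\pi_\frks\theta+\sum_ic_i\omega_i\hat\pi_\frks=Fd$. By Theorem \ref{thm:adj}, it defines a morphism $K(V)\to\widetilde\frks$. Together with $K(\pi_\frkz)$, we obtain $f:K(V)\to\widetilde\frks\oplus K(\frkz)$. The brackets of $K(\frkz)$ vanish because $d=0$ on $\Ten(\frkz)$. So the target is of central type, and $H^{-1}(f)$ is bijective.

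The graded dual of $\Sym(\widetilde\frks)$ is $\wedge\frks^*\otimes\Bbbk[b_1,\dots,b_r]$, where the differential extends that of $\wedge\frks^*$ by $b_i\mapsto\pm\omega_i$. Filtering by the degree in the $b_i$ shows that the inclusion of the Koszul complex $\wedge(\omega_1,\dots,\omega_r)\otimes\Bbbk[b_1,\dots,b_r]$ is a quasi-isomorphism. Hence $\Sym(\widetilde\frks)$ has cohomology $\Bbbk$. So the second map in
$$\Ten(V)\xrightarrow{\ \hat f\ }\Sym(\widetilde\frks)\otimes\Ten(\frkz)\longrightarrow\Ten(\frkz)$$
is a quasi-isomorphism. The composite is induced by $\pi_\frkz$, and is a quasi-isomorphism by Lemma \ref{lem:HL}. Thus $\hat f$ is one too, and $f$ is a weak equivalence by Theorem \ref{thm:rec}.

The target depends only on $V_\Lie$. Conversely, $V_\Lie=H^{-1}(K(V))$ is invariant under weak equivalences.
\end{proof}

\begin{ex}
In the supergravity example of \cite[Section 2]{STZ}, $\g=\mathfrak{so}(8)$, the $56$-dimensional module is $V=\g\oplus\g^*$, and $T$ is the first projection. The squares $[v,v]$ span $\g^*$, so $V_\Lie=\mathfrak{so}(8)$. Its exponents are $1,3,3,5$. By Theorem \ref{thm:red}, the tensor hierarchy is weakly equivalent to the $32$-dimensional $L_\infty$-algebra
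$$\mathfrak{so}(8)\oplus\mathbb Rc_1\oplus\mathbb Rc_2\oplus\mathbb Rc_3\oplus\mathbb Rc_4,$$
where $c_1,c_2,c_3,c_4$ have degrees $-2,-6,-6,-10$. Its only nonzero brackets are $l_2,l_3,l_7$ and $l_{11}$.

The projection $(\g,V,T)\to(\g,\g,\Id)$ is a homomorphism of Lie-Leibniz triples and is not a weak equivalence. By Lemma \ref{lem:HL} and Theorem \ref{thm:rec}, $\KS$ sends it to a weak equivalence. Thus equivalence of tensor hierarchies is a nontrivial relation already among ordinary embedding tensors.
\end{ex}

\end{document}
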